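\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[subsection]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of polynomial duality for triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krushkal and Renardy extended the Tutte polynomial to a four-variable invariant $P_{K,M}$ of a complex $K$ in a closed oriented $2n$-manifold $M$. They proved that $P_{K,M}(X,Y,A,B)=P_{K^*,M}(Y,X,B,A)$ when $K$ is a triangulation or a handle decomposition of $M$ and $K^*$ is its dual.

We give a short proof of this theorem. Once chains of $K^*$ are viewed as linear functionals on chains of $K$, the theorem follows from the fact that a functional factors through a linear map exactly when it vanishes on the kernel.
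\end{abstract}

\maketitle

\section{Introduction}

Passing from a connected planar graph $G$ to its dual exchanges the variables of the Tutte polynomial: $T_G(X,Y)=T_{G^*}(Y,X)$. To obtain such an identity on other surfaces, one has to record how the subgraphs of $G$ are embedded. Following the work of B. Bollob\'as and O. Riordan on ribbon graphs \cite{BR}, V. Krushkal \cite{Krushkal} did this with a polynomial in four variables. Krushkal and D. Renardy \cite{KR} extended it to complexes in a closed oriented $2n$-manifold $M$, using the intersection pairing on $H_n(M)$. Their main theorem is the identity
\begin{equation}\label{main}
P_{K,M}(X,Y,A,B)=P_{K^*,M}(Y,X,B,A),
\end{equation}
where $K$ is a triangulation or a handle decomposition of $M$ and $K^*$ is its dual. The purpose of this paper is to give a simpler proof of (\ref{main}).

As in \cite{Krushkal, KR}, we match the term of a subcomplex $L\subset K$ with the term of a complementary subcomplex $\overline L\subset K^*$. The comparison in \cite{KR} is topological. It identifies $\overline L$ with $M\smallsetminus L$ up to homotopy, and treats $X,Y$ using Poincar\'e--Lefschetz duality and the exact sequence of a pair. For $A,B$ it cuts $M$ along a hypersurface, and uses the Mayer--Vietoris sequence, duality on the hypersurface and on a thickening of $L$, and a computation with relative cup products.

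We never consider the complement of $L$. Instead we regard an $n$-chain of $K^*$ as a functional on the $n$-chains of $K$. The boundaries of $K^*$ are then the functionals that factor through $\partial$, and the chains of $\overline L$ are the functionals that vanish on $L$. All four exponents are read off from these two descriptions in a few lines, with no exact sequences. The topological input consists of two classical formulas for dual cells, neither of which involves a subcomplex.

The identities in lemma \ref{key lemma} are due to \cite{KR}, and for surfaces to \cite{Krushkal}; our contribution is their derivation. Several earlier arguments are close to it. Transposed boundary matrices give the matroid duality behind the two-variable theorem for spheres, see \cite[Proposition 6.1]{DKM} and \cite[Section 4]{KR}. For surfaces, the first identity is expressed through the rank function of a dual matroid in \cite[Lemma 4.1]{ACEMS}. The algebraic content of the second identity is a form of the cleaning lemma of quantum coding theory \cite{BT}. The closest statement is that of G. Kalachev and S. Sadov \cite[Proposition 2.1]{KS}, who prove it by taking annihilators of sums and intersections and applying the modular law. Here a single factorization replaces both that calculation and the matroid rank formula. Related rank identities on tori occur in homological percolation \cite{BS, DKS}, and a chain-level Alexander duality for cubical complexes is given in \cite{DS}.

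Section \ref{background} recalls the two formulas for dual cells. Section \ref{duality section} defines $P$ and contains the proof of (\ref{main}). The variants covered by the same argument are listed in section \ref{generalizations}, and section \ref{remarks} closes with two remarks.

\section{Background}\label{background}

Let $M$ be a closed oriented $d$-manifold, not necessarily connected. Chains and homology have real coefficients, and $|W|$ is the dimension of a vector space $W$. The intersection pairing $H_j(M)\times H_{d-j}(M)\to{\mathbb R}$, written $x\cdot y$, is Poincar\'e dual to the cup product. It is symmetric up to sign.

A triangulation or a handle decomposition $K$ of $M$ has a dual $K^*$, with one $(d-j)$-cell $\sigma^*$ for each $j$-cell $\sigma$ of $K$. Pair $C_j(K)$ with $C_{d-j}(K^*)$ by
$$\Big\langle \sum a_\sigma\,\sigma,\ \sum b_\sigma\,\sigma^*\Big\rangle=\sum a_\sigma b_\sigma .$$
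With the dual cells suitably oriented, one has
\begin{align}
\langle a,\partial f\rangle&=\pm\langle \partial a,f\rangle
&&\text{for } a\in C_j(K),\ f\in C_{d-j+1}(K^*),\label{transpose}\\
[a]\cdot[b]&=\pm\langle a,b\rangle
&&\text{for cycles } a\in C_j(K),\ b\in C_{d-j}(K^*),\label{intersection}
\end{align}
where the signs depend only on $j$ and $d$. In words, the boundary matrices of $K$ and $K^*$ are transposes up to sign, and intersection numbers are counted at the points where a cell crosses its dual. Both statements are symmetric in $K$ and $K^*$.

These formulas are textbook material \cite[Chapter X]{ST}, \cite[\S\S 64--67]{Munkres}, \cite[\S 7]{Milnor}. We recall the standard verifications for completeness; a reader who knows them can go directly to section \ref{duality section}.

\subsection{Triangulations and duality}
The simplices of the barycentric subdivision $K'$ are $[\hat\sigma_0,\dots,\hat\sigma_m]$, where $\sigma_0\subsetneq\dots\subsetneq\sigma_m$ are simplices of $K$ and hats denote barycenters. The dual cell $\sigma^*$ is the union of those with $\sigma\subseteq\sigma_0$, and its boundary is the union of those with $\sigma\subsetneq\sigma_0$. If the triangulation is PL, then $\sigma^*$ is a ball. For any triangulation, $\sigma^*$ modulo its boundary has the homology of a ball modulo its boundary \cite[\S 64]{Munkres}. So cellular chains compute the homology of $K^*$ and its subcomplexes, an oriented cell being a relative fundamental cycle made of simplices of $K'$.

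Order the vertices of $K$, and let $g\colon K'\to K$ be the simplicial map sending $\hat\sigma$ to the last vertex of $\sigma$. It is homotopic to the identity. Let $\mu=\sum\pm[\hat\sigma_0,\dots,\hat\sigma_d]$ be the fundamental cycle of $K'$. For a $j$-cochain $\phi$ of $K$, put
$$D\phi=\mu\frown g^*\phi=\sum\pm\,\phi\big(g[\hat\sigma_0,\dots,\hat\sigma_j]\big)\,[\hat\sigma_j,\dots,\hat\sigma_d].$$
The simplex $g[\hat\sigma_0,\dots,\hat\sigma_j]$ is degenerate unless each $\sigma_i$, $i\leq j$, is spanned by the first $i+1$ vertices of $\sigma_j$, in which case it equals $\sigma_j$. Thus $D\phi=\sum_\sigma\phi(\sigma)\,e_\sigma$, where $e_\sigma$ is a signed sum of the top simplices of $\sigma^*$.

The boundary formula for cap products \cite[Section 3.3]{Hatcher} gives $\partial D\phi=(-1)^{j+1}D(\phi\circ\partial)$. In particular $e_\sigma$ is a relative cycle, and we use it to orient $\sigma^*$. Then $D$ is an isomorphism onto $C_{d-j}(K^*)$, we have $\langle a,D\phi\rangle=\phi(a)$, and the boundary formula becomes (\ref{transpose}). If $b=D\phi$ is a cycle, then $\phi$ is a cocycle and $[b]=[M]\frown[\phi]$. Writing $[a]=[M]\frown\alpha$, we get (\ref{intersection}):
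$$[a]\cdot[b]=(\alpha\smile[\phi])[M]=[\phi]([M]\frown\alpha)=\phi(a).$$

\subsection{Handle decompositions}
Handles are attached in order of increasing index, with a collar between consecutive stages. The cells of $K$ are the cores of the handles, the cells of $K^*$ are their co-cores, and subcomplexes correspond to unions of handles. Orient each co-core to cross its core positively.

The coefficient of $\tau$ in $\partial\sigma$ is the intersection number of the attaching sphere of $\sigma$ with the belt sphere of $\tau$. Dualizing exchanges attaching and belt spheres, which gives (\ref{transpose}). A $j$-cycle $a$ of $K$ is represented by the corresponding combination of cores, plus a chain in the handles of index less than $j$. A $(d-j)$-cycle $b$ of $K^*$ is represented by a combination of co-cores, plus a chain in the handles of index greater than $j$. These representatives meet only at the centers of the $j$-handles, and transversely, which gives (\ref{intersection}).

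\section{The polynomial invariant and its duality}\label{duality section}

Now let $\dim M=2n$, $n\geq1$, and let $K$ be a finite complex in $M$. A {\em spanning $n$-subcomplex} $L\subset K$ consists of the $(n-1)$-skeleton of $K$ and some set of $n$-cells. Let $V=V(L)$ be the image of $H_n(L)\to H_n(M)$, and let $V^\perp$ be its orthogonal complement for the intersection pairing. Set
\begin{align*}
c(L)&=|H_{n-1}(L)|-|H_{n-1}(K)|, & s(L)&=|V/(V\cap V^\perp)|,\\
k(L)&=|\ker(H_n(L)\to H_n(M))|, & s^\perp(L)&=|V^\perp/(V\cap V^\perp)|.
\end{align*}

\begin{Definition}[\cite{KR}]
The polynomial of $K\subset M$ is the following sum over spanning $n$-subcomplexes:
$$P_{K,M}(X,Y,A,B)=\sum_L X^{c(L)}\,Y^{k(L)}\,A^{s(L)}\,B^{s^\perp(L)}.$$
\end{Definition}

\begin{theorem}[\cite{KR}]\label{duality theorem}
Let $K$ be a triangulation or a handle decomposition of a closed oriented $2n$-manifold $M$, with dual $K^*$. Then
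$$P_{K,M}(X,Y,A,B)=P_{K^*,M}(Y,X,B,A).$$
\end{theorem}

\begin{proof}
For a spanning $n$-subcomplex $L\subset K$, let $\overline L\subset K^*$ be the spanning $n$-subcomplex whose $n$-cells are the $\sigma^*$ with $\sigma$ not in $L$. The correspondence $L\leftrightarrow\overline L$ is a bijection. Neither complex has $(n+1)$-cells, so $H_n(L)$ and $H_n(\overline L)$ are just their spaces of $n$-cycles.

\begin{lemma}\label{key lemma}
$k(\overline L)=c(L)$ and $V(\overline L)=V(L)^\perp$.
\end{lemma}

\begin{proof}
Use $\langle\,,\rangle$ to identify $C_n(K^*)$ with the space of linear functionals on $C_n(K)$. By the definition of $\overline L$ and by (\ref{transpose}), respectively:
\begin{itemize}
\item the $n$-chains of $\overline L$ are the functionals vanishing on $C_n(L)$;
\item the $n$-boundaries of $K^*$ are the functionals $f\circ\partial$, where $f$ is any functional on $C_{n-1}(K)$.
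\end{itemize}
Recall that a functional $b$ factors through a linear map $\partial$ if and only if it vanishes on $\ker\partial$: define $f(\partial a)=b(a)$ on the image and extend $f$ linearly.

The kernel of $H_n(\overline L)\to H_n(M)$ consists of the boundaries that are chains of $\overline L$. These are the $f\circ\partial$ with $f$ vanishing on $\partial C_n(L)$, and they correspond bijectively to the functionals on $\partial C_n(K)/\partial C_n(L)$. Since $L$ and $K$ have the same $(n-1)$-cycles,
$$k(\overline L)=|\partial C_n(K)|-|\partial C_n(L)|=|H_{n-1}(L)|-|H_{n-1}(K)|=c(L).$$

Every class in $H_n(M)$ is represented by an $n$-cycle $b$ of $K^*$, and
\begin{align*}
[b]\in V(\overline L)
&\iff b \text{ differs by a boundary from a chain of } \overline L\\
&\iff b=f\circ\partial \text{ on } C_n(L) \text{ for some } f\\
&\iff b \text{ vanishes on } \ker\big(\partial|_{C_n(L)}\big)=H_n(L)\\
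&\iff [b]\in V(L)^\perp,
\end{align*}
the last step being (\ref{intersection}).
\end{proof}

Formulas (\ref{transpose}) and (\ref{intersection}) are symmetric in $K$ and $K^*$, so the lemma also gives $k(L)=c(\overline L)$ and $V(L)=V(\overline L)^\perp$. Thus passing from $L$ to $\overline L$ exchanges $c$ with $k$. It also exchanges $V$ with $V^\perp$, and hence $s$ with $s^\perp$. The term of $L$ in $P_{K,M}(X,Y,A,B)$ therefore equals the term of $\overline L$ in $P_{K^*,M}(Y,X,B,A)$.
\end{proof}

\section{Generalizations}\label{generalizations}

\subsection{Other dimensions}
The proof of lemma \ref{key lemma} does not require the middle dimension. Let $\dim M=d$ and $1\leq j\leq d-1$, and let $L\subset K$ be a spanning $j$-subcomplex. Then $\overline L$ is a spanning $(d-j)$-subcomplex of $K^*$. The same argument shows that the map $H_{d-j}(\overline L)\to H_{d-j}(M)$ has kernel of dimension $|H_{j-1}(L)|-|H_{j-1}(K)|$, and that its image is the annihilator of the image of $H_j(L)$.

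For $M=S^d$ the kernel is all of $H_{d-j}(\overline L)$. This recovers the duality $T^j_K(X,Y)=T^{d-j}_{K^*}(Y,X)$ of \cite{KR} for the polynomials
$$T^j_K(X,Y)=\sum_L X^{|H_{j-1}(L)|-|H_{j-1}(K)|}\,Y^{|H_j(L)|}.$$

\subsection{The signature refinement}
For even $n$, a polynomial $\overline P$ is defined in \cite{KR} by replacing $A^{s}$ with $A_+^{s_+}A_-^{s_-}$, where $s_\pm$ count the positive and negative squares of the intersection form on $V/(V\cap V^\perp)$. The factor $B^{s^\perp}$ is refined in the same way, using $V^\perp/(V\cap V^\perp)$. Lemma \ref{key lemma} is an equality of subspaces of $H_n(M)$, so it exchanges these two quotients together with their forms. Hence
$$\overline P_{K,M}(X,Y,A_+,A_-,B_+,B_-)=\overline P_{K^*,M}(Y,X,B_+,B_-,A_+,A_-).$$

\subsection{Other coefficients}
Sections \ref{background} and \ref{duality section} apply without change over any field. Over ${\mathbb Z}/2$ no orientation is needed, so theorem \ref{duality theorem} holds with these coefficients for non-orientable manifolds too. Non-orientable surfaces were treated by C. Butler \cite{Butler}.

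\section{Remarks and questions}\label{remarks}

{\bf 1.} In the language of cohomology, the identification in lemma \ref{key lemma} reads $H_n(\overline L)=H^n(K,L)$, which is a cellular instance of Lefschetz duality. The two parts of the lemma compute the kernel and the image of the single map $H^n(K,L)\to H^n(K)$. This explains why the pairs of variables $X,Y$ and $A,B$ do not need separate methods.

{\bf 2.} The proof extends functionals from a subspace, which is not always possible over ${\mathbb Z}$. As it stands, it therefore does not give the duality for spheres in \cite{BBC}, where the terms are weighted by orders of torsion groups. One may ask which torsion weights can be attached to the terms of $P$ so that (\ref{main}) continues to hold for all $M$.

\end{document}
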